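\documentclass[12pt]{article}
\usepackage[width=170mm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Ob}{\mathbf O}
\newcommand{\M}{\mathbf M}
\newcommand{\Co}{\mathbf C}
\newcommand{\Ne}{\mathbf N}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{STEP #1 (#2):}\ }

\title{Cancellation is unavoidable in geometric flows\\ of branched transportation networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
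A weak curvature flow of transportation networks consists of a family of currents and a family of varifolds. The varifolds obey Brakke's inequality, but their mass is only known to bound the branched transport cost of the currents from above. We prove that no construction can close this gap in general. There are a transportation cost of linear growth and a compactly supported integral network in $\R^4$, with six sources and sinks, from which no flow without cancellation starts, however short the time interval. The same holds for a network without boundary that has six straight ends. In Ilmanen's terminology, matching motions need not exist for chains with coefficients in a normed group. The proof rests on a triple junction that converts every disturbance into a displacement of one sign, and on a rigidity theorem for the head-on collision of two junctions.
\end{abstract}
\tableofcontents

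\section{Introduction}

In \emph{branched transport} \cite{MSM,X,BW}, moving a mass $m$ over unit distance costs $\tau(m)$. The \emph{transportation cost} $\tau:\R_+\to\R_+$ is non-decreasing, lower semicontinuous and subadditive, with $\tau(0)=0$. A network is a rectifiable $1$-current $T$, and $\partial T$ records its sinks and sources. If $T$ is carried by the set $S$ with multiplicity $|\theta|$, its cost is the measure $|T|_\tau=\tau(|\theta|)\Ha\llcorner S$.

Lohmann and Tonegawa \cite{LT} recently constructed a curvature flow for this energy. For closed integral initial data and costs with $\tau(m)\ge Cm$, they obtain a continuous family of currents $T_t$ and a family of varifolds $V_t$ satisfying a Brakke-type inequality. The two are linked by
\begin{equation}\label{gap}
|T_t|_\tau\le\|V_t\|.
\end{equation}
The inequality can be strict where several strands lie on top of each other, because of opposite orientations or because of subadditivity. We speak of \emph{cancellation} in both cases. When it occurs, the motion is driven by tensions that do not belong to the network. One would therefore like a flow with equality in \eqref{gap}, and, as proposed in \cite{LT}, with prescribed sources and sinks.

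The same gap appears throughout the existence theory for mean curvature flow. Ilmanen's elliptic regularization \cite{I} produces a current together with a Brakke flow that dominates it. He calls the pair a \emph{matching motion} if equality holds, and obtains such motions for generic hypersurfaces. Schulze and White \cite{SW} use this method for networks, with coefficients in a group. The flows of Kim, Stuvard and Tonegawa \cite{KT17,ST} may likewise carry multiplicities not seen by the grains, even in the plane \cite{KT20}. In \cite{LS,LO} the absence of such a loss is a hypothesis. It is a theorem for mean convex hypersurfaces \cite{MS}, for surfaces in $\R^3$ \cite{BK}, and for flat flows of entropy below two \cite{DS}.

A Brakke flow can be restarted from its current at any time, and singular points offer many different continuations. One might thus expect that a careful selection always removes the gap. We know of no earlier example to the contrary. Informally, our result is the following.

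\medskip
\emph{There are a cost satisfying the assumptions of \cite{LT} and an integral network in $\R^4$ such that every flow starting from this network has cancellation on a set of times of positive measure in every interval $(0,t_0)$.}
\medskip

The network consists of a stationary \emph{detector} and infinitely many small closed \emph{obstacles}. The obstacles and the central junction of the detector lie in a hyperplane $\{z=0\}$. Left alone, the $k$-th obstacle runs head-on into the central junction at time $r_k^2$, where $r_k\downarrow0$, and two edges start to overlap. A flow without cancellation has to avoid this overlap. We show that it cannot do so without disturbing the detector. The detector turns any disturbance into a lift of its central part into $\{z>0\}$, and all later obstacles then pass underneath. So an obstacle disturbs the detector exactly when no earlier one has done so. This is impossible, because there is no first obstacle.

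A regress of this kind was used by Bressan and Nguyen \cite{BN} to disprove existence for sticky particles. Here no collision rule is imposed, so we must control every continuation that Brakke's inequality permits. For this we use calibrations with artificial material types, as in \cite{MM}, and a relative energy in the spirit of \cite{FHLS}.

Our cost is not concave, and our network is either compactly supported or closed, but not both. We do not settle the question for $\tau(m)=m^\alpha$, for compactly supported closed networks, for $n\le3$, or for integral currents with the usual mass.

Section~\ref{main} states the result and describes the example. Section~\ref{prelim} contains the local tools, and Section~\ref{unique} proves weak--strong uniqueness. The detector is analyzed in Section~\ref{detector} and the collision in Section~\ref{collision}. Section~\ref{final} completes the proof.

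\section{Main result and construction of the initial network}\label{main}

\begin{defin}[Cancellation-free flow]\label{flow}
Let $T_0$ be a locally integral $1$-current in $\R^n$ whose boundary is supported in a finite set of \textbf{terminals}. Let $(T_t)_{t\in[0,t_0)}$ be a weakly-$*$ continuous family of locally integral currents with $\partial T_t=\partial T_0$. Let $V_t$ be the rectifiable varifold with weight $\mu_t=|T_t|_\tau$. We call $(T_t)$ a \textbf{cancellation-free flow} if the following holds.
\begin{enumerate}
\item[(i)] For a.e.\ $t$, the first variation $\delta V_t$ is the sum of $-h\mu_t$ and a vector measure on the terminals. For compact $K$, both $\operatorname{ess\,sup}_t\mu_t(K)$ and $\int\!\int_K|h|^2\,d\mu_t\,dt$ are finite.
\item[(ii)] For a.e.\ $t_1<t_2$, and also for $t_1=0$ and a.e.\ $t_2$, all $0\le\phi\in C_c^\infty$ satisfy
\[
\mu_t(\phi)\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(-\phi|h|^2+h\cdot\nabla^\perp\phi+\partial_t\phi\big)\,d\mu_t\,dt .
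\]
\end{enumerate}
\end{defin}

This is the motion law of \cite{LT} with equality in \eqref{gap}. Junctions need not be minimizing, and the forces at the terminals are not restricted.

\begin{thm}[Nonexistence of cancellation-free flows]\label{thm}
Let $n\ge4$. There is a transportation cost $\tau$ with $\tau(m)\ge m$ for which each of the following classes contains a current $T_0$ that admits no cancellation-free flow on any interval $[0,t_0)$:
\begin{enumerate}
\item[(a)] compactly supported integral $1$-currents of finite cost with six terminals;
\item[(b)] locally integral $1$-currents of locally finite cost with $\partial T_0=0$ that consist of six half-lines outside a ball.
\end{enumerate}
\end{thm}

Flows with the inequality \eqref{gap} do exist for these data. One adds to the static detector rescaled copies of the flow of \cite{LT} for a single obstacle.

We take $n=4$. For $n>4$, any flow stays in $\R^4$ by the maximum principle (F2) below. Points are written $p=(x,y,u,z)=(x,\hat p)$.

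\subsection{The cost}
We choose a large integer $G$, then a small rational $\eta<1/G$, and finally a small rational $\epsilon>0$. The masses $100,101,110,201,220$ are called \emph{basic}. For $m\in\mathbb N$ let $c(m)=1$ if $m$ is basic, $c(421)=2-\epsilon$, and $c(m)=G$ otherwise. Set
\[
g(m)=\min\Big\{\sum c(m_i)\ \Big|\ m_i\in\mathbb N,\ \sum m_i=m\Big\},\qquad\tau(m)=m+\eta g(m).
\]
Put $\tau(0)=0$ and $\tau(m)=\tau(\lceil m\rceil)$ for real $m>0$. Since $g$ is subadditive and $1\le g\le G$, this is a transportation cost. We write $\tau_0$ for the cost with $\epsilon=0$, so that $\tau\ge(1-\epsilon)\tau_0$.

If a basic mass is a sum of at least two nonzero integers $m_i$, then
\begin{equation}\label{strict}
\textstyle\sum\tau(|m_i|)\ge\tau\big(\sum m_i\big)+\eta .
\end{equation}
The only way to write $421$ as a sum of numbers from $\{100,101,110\}$ is $100+101+110+110$. Hence all partial sums of these four terms have unique representations too. For $a\in\{0,100,101,201\}$ and $b\in\{0,110,220\}$ it follows that
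\begin{equation}\label{add}
\tau(a+b)=\tau(a)+\tau(b)-\epsilon\eta\,1_{\{a+b=421\}} .
\end{equation}

\subsection{The network}
An edge of mass $m$ has \emph{tension} $\tau(m)$. A junction is \emph{balanced} if its outgoing unit tangents, weighted by the tensions, sum to zero. We use two balanced cones, both oriented towards decreasing $x$.
\begin{itemize}
\item $\Y$ lies in the $(x,y)$-plane. Its \emph{trunk} is the negative $x$-axis with mass $201$. Its \emph{branches} lie in $\{x>0\}$ and have masses $100$ and $101$.
\item $\Y'$ lies in the $(x,u)$-plane. Its trunk is the positive $x$-axis with mass $220$. Its branches lie in $\{x<0\}$ and both have mass $110$.
\end{itemize}
All branches have slopes of order $\sqrt\eta$.

In a \emph{smooth network flow} the edges move by curvature and the triple junctions stay balanced. For compatible data, with prescribed motion of the end points, such a flow exists and is unique for a short time \cite{BR,GMP}. The tensions $\sigma_i$ enter the proof only through the complementing condition. It holds because $\sum\sigma_i(\mathrm{Id}-\nu_i\otimes\nu_i)$ is positive definite, where $\nu_i$ are the tangents at the junction.

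\paragraph{The obstacle.} Take a segment of the $x$-axis with mass $220$. Join its ends by an embedded arc in the half-plane $\{u>0\}$ of the $(x,u)$-plane, and by the mirror image of this arc. Give both arcs mass $110$. We require the result to be a closed current whose junctions are balanced, with tangent cone $\Y'$ at the left one. Choose compatible curvatures such that the left junction initially moves to the left. The smooth flow keeps the symmetry, so the straight edge stays on the axis.

After translating and rescaling we have a smooth embedded flow $\Ob_t$, $|t|<2$. Its left junction is at $(a(t),0,0,0)$, with $a(0)=0$ and $a'<0$. Thus $\Ob_t$ is disjoint from $\Y$ for $t<0$, and their trunks overlap for $t>0$.

\paragraph{The detector.} Cut each of the three rays of $\Y$ at a point $N$, called a \emph{sensor}. The three segments that remain are the \emph{inner edges}. Let $\nu$ point from $N$ to the origin. Attach at $N$ two straight \emph{outer edges} of length $L$ in the plane spanned by $\nu$ and $e_z$, so that the junction at $N$ is congruent to $-\Y$. We take $L=1$ in case (a) and $L=\infty$ in case (b).

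Let the outer edges have tensions $\sigma_i$ and directions $\nu_i=\nu\cos\alpha_i+e_z\sin\alpha_i$ for $i=1,2$. Let $n_i$ be their unit normals in this plane, and put $A=\sigma_1n_1\otimes n_1+\sigma_2n_2\otimes n_2$. The balance gives
\[
A\nu\cdot e_z=-\sigma_1\sin\alpha_1\,(\cos\alpha_1-\cos\alpha_2).
\]
This is nonzero because $\sigma_1\ne\sigma_2$, and it changes sign when the outer edges are reflected in $\{z=0\}$. At each sensor we choose the position with
\begin{equation}\label{sign}
A\nu\cdot e_z>0 .
\end{equation}
The three planes meet only in the $z$-axis, so the network is embedded for generic lengths of the inner edges. Call it $\M$. With $r_k=r_0^{2^k}$ and $r_0$ small, the initial datum is
\[
T_0=\M+\sum_{k\ge1}r_k\Ob_{-1},
\]
where $r_k\Ob_{-1}$ denotes the dilated network. The summands have disjoint supports.

\section{Preliminaries}\label{prelim}

\subsection{Notation and standard facts}
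From now on ``flow'' means cancellation-free flow, possibly restricted to an open set. We write $e=(e_x,\hat e)$ for the unit tangent and $\vartheta\ge1$ for the density of $\mu_t$. We set $Q_R=\{|x|<R,\,|\hat p|<R\}$. Unless called absolute, constants may depend on $\eta$. In this section they do not depend on $\epsilon$.

The values of $\tau$ have a common denominator, so $V_t$ is a fixed multiple of an integral varifold. Hence $h$ is normal \cite[Ch.~5]{B}, and the compactness theorem \cite[7.1]{I} applies. We use the following facts; see \cite{E,I,T}.

\begin{enumerate}
\item[(F1)] \emph{Dissipation.} There is a Radon measure $\D\ge|h|^2\mu_t\,dt$ such that
\[
\mu_t(\phi)\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int(\partial_t\phi+h\cdot\nabla\phi)\,d\mu_t\,dt-\int_{\R^4\times[t_1,t_2]}\phi\,d\D
\]
for all $\phi\in C^1_c$ and all $t_1,t_2$ in a set of full measure containing $0$. A positive time $t$ in this set is \emph{regular} if Definition~\ref{flow}(i) holds at $t$ with $h\in L^2_{\rm loc}$, and $\D(K\times[t-s,t+s])=O(s)$ for compact $K$. Almost every time is regular. We only consider slices at such times.

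\item[(F2)] \emph{Maximum principle.} Let $\partial_t\psi\le\nabla^2\psi(e,e)$ for all unit vectors $e$, in a region without terminals. If $\psi\le0$ on the support along the parabolic boundary, then $\psi\le0$ on the support inside. This follows by testing with $(\psi-\delta)_+^3$. It applies to affine functions and to $\pm(|p-q|^2+2t)$. Also, a slab $\{0<z<c\}$ stays empty if it is empty along the parabolic boundary. For this, test with $e^{-Ct}(z(c-z))_+^4$.

\item[(F3)] \emph{Monotonicity.} The localized Gaussian density ratios are monotone. In particular, a point of the support forces mass $cr$ in the ball of radius $r$ around it, at times earlier by about $cr^2$. Together with (F1) this gives the following. If the dissipation of a sequence of flows tends to zero, then the slices at all times have the same limit, and the supports converge after the initial time.

\item[(F4)] \emph{Flux.} Suppose the support avoids the lateral boundary of a tube without terminals. Then the signed masses in a.e.\ cross-section have the same sum, the \emph{flux}. It is an integer, hence constant in time by continuity of $T_t$. If the flux is $\pm m$, then $\sum\vartheta\ge\tau(m)$ in a.e.\ cross-section.
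\end{enumerate}

\subsection{Regularity of edges}
Brakke's regularity theorem \cite{B,KaT,T14} says that unit density Brakke flows converging to a static line of multiplicity one converge smoothly in the interior. To apply it we must exclude edges of smaller tension.

\begin{lem}[Flows close to a line]\label{edge}
Let $m$ be basic, $\sigma=\tau(m)$, and $\ell$ a line. Consider flows in $B_j\times[-1,2)$, $j\to\infty$. Suppose that at time $-1$ the measures converge to $\sigma\Ha\llcorner\ell$, the supports converge locally to $\ell$, and the flux along $\ell$ is $m$. Then, locally in $\R^4\times(-1,2)$, the flows are eventually single curves of mass $m$ that converge smoothly to $\ell$.
\end{lem}

\begin{proof}
By (F2)--(F4), the supports converge to $\ell$ at all times, the flux stays $m$, and the Gaussian ratios are at most $\sigma+o(1)$. So the measures converge to $\sigma\Ha\llcorner\ell$. The densities lie in a discrete set, so $\vartheta\le\sigma$. It suffices to show that $\vartheta=\sigma$ a.e.

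Suppose the density at $(p_j,t_j)$ is smaller. Fix a small $\delta>0$. Call $r$ \emph{good} if, at time $t_j$, the support in $B_r(p_j)$ lies within $\delta r$ of a line through $p_j$ and has flux $m$ along it. Every fixed $r$ is good for large $j$. For fixed $j$, small $r$ are not good, by (F4). Take the largest dyadic $r<1$ that is not good. Rescale it to $1$ and move $(p_j,t_j)$ to the origin.

For $\rho>2\delta$, up to radii tending to infinity, flux $m$ crosses each of two opposite caps of $\partial B_\rho$. By \eqref{strict}, a cap containing more than one point of the current carries an additional density of at least $\eta$. If $\delta$ is small, the Gaussian bound at scale $1$ therefore yields $\rho\in(\frac12,1)$ for which both caps contain a single point. These points $q_j^\pm$ have density $\sigma$.

All Gaussian ratios centered at $(q_j^\pm,0)$ now tend to $\sigma$. The limit flow is self-similar about two distinct points, so it is a static line for $t<0$ \cite{W}. By (F3), the support at time $0$ approaches this line. Hence $1$ is good, a contradiction.
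\end{proof}

The proof uses only that $\mu_t\ge|T_t|_\tau$ and that the densities are sums of values of $\tau$. Such sums below $221$ do not depend on $\epsilon$, so the lemma is uniform in $\epsilon$.

\begin{coro}[Persistence and analyticity of edges]\label{persist}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that in $B_r(p)$ the initial datum is one edge of basic mass, taken from a smooth flow on an open time interval. Then the flow is one smooth edge in $B_{r/2}(p)$ for $0\le t\le cr^2$, with bounds on all derivatives up to $t=0$. The constants depend on scale-invariant bounds for the given edge. The same holds for a straight edge that ends at a terminal $p$.
\item[(b)] If a regular slice is a single Lipschitz graph of basic mass in some open set, then this graph is real analytic.
\end{enumerate}
\end{coro}

\begin{proof}
(a) Extend the flow backwards by the smooth one, and apply Lemma~\ref{edge} at a small multiple of $r$. At a terminal, first add the image of the flow under $q\mapsto2p-q$, oriented so that the boundaries cancel. The forces at $p$ cancel as well, and the remark after the lemma applies.

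(b) The graph is of class $W^{2,2}$, so it has a tangent line everywhere. The rescaled dissipation tends to zero at a regular time. By (F3) and Lemma~\ref{edge}, the flow is a smooth curve shortening flow near each point. Its slices are analytic.
\end{proof}

\subsection{Decomposition into graphs}
A slice of flux $M\in\{201,220,421\}$ is \emph{graphical} over an interval of the $x$-axis if it is a sum of equally oriented Lipschitz graphs of small slope with the following masses: one \emph{pair} with masses $100,101$ if $M=201$; one pair with masses $110,110$ if $M=220$; both pairs if $M=421$.

The \emph{overlap} $\mathsf z$ is the length of the set where four graphs coincide. By \eqref{add}, the cost of a graphical slice is the sum of the costs of its pairs minus $\epsilon\eta\mathsf z$.

Let $F(x)=\sum\vartheta|e_x|$, summed over the cross-section at $x$. Testing the first variation with $\phi(x)e_1$, where $e_1=(1,0,0,0)$, shows that
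\begin{equation}\label{force}
|F(x_1)-F(x_2)|\le\int_{\{x_1\le x\le x_2\}}|h|\,d\mu .
\end{equation}

\begin{lem}[Criterion for graphicality]\label{graph}
Let a slice in $Q_2$ have flux $M\in\{201,220,421\}$ and support in $\{|\hat p|\le1\}$. If $\mu(Q_2)\le4M+100\eta$ and $\int_{Q_2}|h|\,d\mu\le\eta$, then it is graphical over $(-1,1)$.
\end{lem}

\begin{proof}
We have $\int|e_x|\,d\mu\ge4M$, hence $\int|\hat e|^2\,d\mu\le200\eta$. Test the first variation with a field in the $y$-direction of size $\chi(x)f(y)$. Here $\chi$ is a cutoff and $f$ approximates a step at the level $c$. The coarea formula gives, for a.e.\ $c$,
\[
\sum_{y=c}\chi\vartheta|e_y|\le\int\big(|\chi'||\hat e|+\chi|h|\big)\,d\mu .
\]
The same holds for $u$ and $z$. With \eqref{force}, we get over $(-1,1)$ that
\begin{equation}\label{small}
|\hat e|\le K\sqrt\eta\quad\text{a.e.},\qquad F\le M+K\eta,
\end{equation}
where $K$ is absolute. The rest of the proof uses only \eqref{small}.

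The signed masses $m_i$ in a.e.\ cross-section satisfy $\sum|m_i|+\eta\sum g(|m_i|)\le M+K'\eta$, with $K'$ absolute. We choose $G>K'$. Then all $m_i$ have the same sign, and each is a sum of numbers from $\{100,101,110\}$. By \cite[4.2.25]{F}, the current is a sum of $M$ Lipschitz graphs of unit mass. So its cross-sections depend on $x$ in a Lipschitz way.

The mass of each point of a cross-section has a unique representation by $100$, $101$ and $110$. The same is true of the total mass of a cluster of points. Hence the positions of the masses $100$ and $101$ are Lipschitz functions of $x$, and so is the unordered pair of positions of the masses $110$. The latter has a Lipschitz selection.
\end{proof}

Suppose the two graphs of a pair agree at the trunk end of the interval and differ at the other end. Their last common point is the \emph{branch point}. The intervals on the trunk side of it over which they differ are the \emph{lenses}. We write $\mathsf l$ for their total length.

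In the next three lemmas, $\Co$ is one of $\Y$, $\Y'$ and $\Y+\Y'$.

\begin{lem}[Calibration]\label{calib}
Let a slice in $Q_R$ be graphical. Suppose it has the same end masses as $\Co$, at points within $\omega$ of those of $\Co$. On each pair, let $\bar e$ be the direction of the trunk of $\Co$ where the two graphs agree, and of the corresponding branch where they differ. Let $\mathsf X$ be the sum over the pairs of $\frac12\int|e-\bar e|^2$, taken with respect to their costs. Then
\[
\mu(Q_R)=|\Co|_\tau(Q_R)+\mathsf X-\epsilon\eta\mathsf z+O(\omega)\qquad\text{and}\qquad\mathsf l\le C\mathsf X.
\]
The graphs and branch points lie within $C(\sqrt{R\mathsf X}+\omega)$ of those of $\Co$.
\end{lem}

\begin{proof}
Assign to each graph the constant vector given by its tension times the direction of its branch. By the balance, the two vectors of a pair add up to the corresponding vector for the trunk. Integrating these vectors along the graphs gives the identity.

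The two graphs over a lens have the same increment, while the two branches have different slopes. So a lens contributes at least $c$ times its length to $\mathsf X$.

Finally, integrate $e-\bar e$ from the branch ends up to the branch point, and from the trunk end up to the branch point. This gives the distance bounds.
\end{proof}

\begin{lem}[Minimality]\label{minimal}
The restrictions of $\Y$ and $\Y'$ to $\{|x|<R\}$ minimize the $\tau$-cost among integral currents with the same boundary. The restriction of $\Y+\Y'$ minimizes the $\tau_0$-cost.
\end{lem}

\begin{proof}
Let $R=1$. A minimizer exists by compactness and lower semicontinuity \cite{CDMS}. It is stationary away from its terminals $P$, so it lies in their convex hull. Moving a terminal and reconnecting it by a segment shows that $\delta V=\sum f_P\delta_P$ with $|f_P|\le\tau(m_P)$.

The function $F$ is constant. It is the modulus of the sum of the $x$-components of the $f_P$ on either side. Hence $F\le M+3\eta$. By minimality the cost is at most $2M+K\eta$, with $K$ absolute. Since $e_x^2\ge2|e_x|-1$, we get $2F=\int e_x^2\,d\mu\ge2M-K\eta$.

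It follows that the transversal components of the $f_P$ are $O(\sqrt\eta)$. Summing over levels as in Lemma~\ref{graph} now gives \eqref{small}, after enlarging the absolute constant $K$. So the minimizer is graphical, and Lemma~\ref{calib} applies with $\omega=0$ and $\epsilon\mathsf z=0$.
\end{proof}

\subsection{Flows starting close to a cone}

\begin{lem}[Flows out of cones]\label{cone}
Consider flows in $B_j\times[0,4)$ whose initial measures and supports converge to those of $\Co$. Away from the origin, let the initial data be slices of smooth flows that converge smoothly to the static cone. There is $C_1$ such that the following holds for $R\ge4C_1$ and $t\le3$, with $\omega=Ce^{-cR}+o(1)$.
\begin{enumerate}
\item[(a)] Locally outside $Q_{C_1}$, the flow consists of one smooth arc for each ray of $\Co$. Near $|x|=R$ these arcs are $\omega$-close to $\Co$ in $C^2$.
\item[(b)] $\mu_t(Q_R)+\D(Q_R\times[0,t])\le|\Co|_\tau(Q_R)+C\omega$.
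\item[(c)] $\limsup_j\D(Q_R\times[0,3])$ is zero for $\Y$ and $\Y'$, and at most $C\epsilon$ for $\Y+\Y'$.
\item[(d)] For large $j$, each slice with $\int_{Q_{4C_1}}|h|^2\,d\mu_t\le c$ is graphical in $Q_R$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F2) the support stays at bounded distance from $\Co$. Corollary~\ref{persist}(a) gives the smooth arcs. The components of their graph functions solve $w_t=\alpha w_{ss}$ with $0<\alpha\le1$. The barriers $e^{\pm s+t}$ and interior estimates give (a).

The work done at the end points in $|x|=R$ is $O(\omega)$, which gives (b).

For (c), join these end points to those of $\Co$ and apply Lemma~\ref{minimal}. Then use (b) and let $R\to\infty$. For $\Y+\Y'$, passing from $\tau_0$ to $\tau$ loses at most $C\epsilon$, since all masses outside $Q_{C_1}$ are basic.

Part (d) is Lemma~\ref{graph} at scale $2C_1$. Its mass bound follows from (b) if $C_1$ is large.
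\end{proof}

\section{Weak--strong uniqueness and regularity of junctions}\label{unique}

\begin{prop}[Weak--strong uniqueness]\label{ws}
Let $\Ne_t$ be a smooth embedded network flow in a closed ball $\overline\Omega$, on an open time interval containing $0$. Let it be transversal to $\partial\Omega$, with junction cones congruent to $\pm\Y$ or $\pm\Y'$. Suppose a flow agrees with $\Ne_0$ at time $0$, is smooth near $\partial\Omega$, and meets $\partial\Omega$ in the same points as $\Ne_t$. Then it agrees with $\Ne_t$ in $\Omega$ for all $t\ge0$.
\end{prop}

\begin{proof}
It suffices to prove this for a short time. Let $\bar V_t$ be the varifold of $\Ne_t$ and $k$ its curvature vector.

\step{1}{Tame times}
Away from the junctions the flow is smooth and close to $\Ne_t$, by Corollary~\ref{persist}. Call $t$ \emph{tame} if the slice is also graphical near each junction, over the line of its trunk. There are arbitrarily small tame times, by Lemma~\ref{cone}(c),(d) applied to blow-ups at the junctions. Moreover, given $\Lambda$, every sufficiently small $t$ with $\int_\Omega|h|^2\,d\mu_t\le\Lambda$ is tame. This is Lemma~\ref{graph} at a fixed scale depending on $\Lambda$.

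At a tame time, replace the two graphs over each lens by their tension-weighted mean. By convexity and \eqref{strict}, this lowers the cost by at least $\eta\mathsf l$. The result is a network of the same type as $\Ne_t$.

Write its edges as $\gamma_i+\xi_i$, where $\gamma_i$ are the edges of $\Ne_t$, parametrized by arclength. The field $\xi$ is continuous at the junctions and vanishes on $\partial\Omega$. We take its tangential part to be a fixed cutoff times its tangential part at the junction. For a large constant $\lambda$ put
\[
\mathsf e=\int|\xi'|^2+\lambda\int|\xi^\perp|^2+\mathsf l,\qquad\varpi=\sup|\xi|+\mathsf l .
\]
Then $\varpi\to0$ as $t\to0$. The displacement of a junction is controlled by its three normal components. So interpolation gives, for small $t$,
\begin{equation}\label{trace}
\varpi^2\le C\lambda^{-1/2}\mathsf e .
\end{equation}
Constants that depend on $\lambda$ are written $C_\lambda$.

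\step{2}{Test functions}
We construct a function $\varphi$ and a field $B$ with $\nabla^\perp\varphi=B^\perp=k$ on $\Ne_t$. At the junctions and at the points of $\partial\Omega$, the field $B$ will equal the velocity of these points.

The tangents at a junction $N(t)$ rotate rigidly, say $\dot\nu_i=\mathsf R\nu_i$ with $\mathsf R$ skew. Let $\pi_i$ be the nearest point projection onto the slightly extended $i$-th edge. Near $N$ set
\[
\varphi_i=\dot N\cdot(p-N)+(k\circ\pi_i-\dot N)\cdot(p-\pi_i),\qquad B_i=\dot N+\mathsf R(p-N)+\beta_i\circ\pi_i .
\]
Here $\beta_i=k-(\dot N+\mathsf R(\gamma_i-N))^\perp$, which vanishes to second order at $N$. Continue $\varphi_i$ and $B_i$ along the edges with the required properties.

The three functions $\varphi_i$ agree to first order at $N$, and so do the three fields $B_i$. Glue them by a partition of unity that is $0$-homogeneous about $N$. This gives $\varphi$ and $B$ of class $C^1$, with $\nabla\varphi$ and $\nabla B$ Lipschitz in space. With $\Phi=e^\varphi$ define
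\[
\Lc(V)=\int_\Omega\Phi\,d\|V\|,\qquad\F(V)=\int_\Omega\big(\partial_t\Phi+B\cdot\nabla\Phi+\Phi\operatorname{div}_eB\big)\,d\|V\| .
\]
Brakke's inequality and the first variation along $\Phi B$ give
\begin{equation}\label{brakke}
\frac d{dt}\Lc(V_t)\le-\int_\Omega\Phi\,(h-\nabla^\perp\varphi)\cdot(h-B^\perp)\,d\mu_t+\F(V_t).
\end{equation}
The terms on $\partial\Omega$ cancel by the choice of $B$. For the smooth flow, $\frac d{dt}\Lc(\bar V_t)=\F(\bar V_t)$.

\step{3}{Quadratic estimates}
For the moment, compute $\Lc$ and $\F$ on the $i$-th edge with $\varphi_i$ and $B_i$. The network $\Ne_t$ is critical for $\Lc$ at every time, because $\nabla^\perp\varphi_i=k$ and the junctions are balanced.

The functional $\F$ is the derivative of $\Lc$ when the edges are transported by the $B_i$. These transports carry $\Ne_t$ to $\Ne_{t+s}$ and have a common differential at each junction. So they carry admissible variations to admissible variations. Differentiating in $s$ shows that $\Ne_t$ is critical for $\F$ too.

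Using the glued functions instead changes the integrands by $O(\varpi)$, and only within distance $C\varpi$ of a junction. By Taylor's formula and the convexity of length, at tame times
\begin{equation}\label{taylor}
\Lc(V_t)-\Lc(\bar V_t)\ge c\Big(\int|\xi'|^2+\mathsf l\Big)-C\varpi^2,\qquad|\F(V_t)-\F(\bar V_t)|\le C\mathsf e .
\end{equation}
Also $\int|B^\perp-\nabla^\perp\varphi|^2\,d\mu_t\le C\mathsf e$.

Let $\psi=\operatorname{dist}(\cdot,\Ne_t)^2$ and $v=h-B^\perp$. At distance more than $C\varpi$ from the junctions,
\[
\partial_t\psi+h\cdot\nabla\psi=2(p-\pi_i)\cdot(h-k\circ\pi_i).
\]
On the remaining part, which has mass $O(\varpi)$, the first derivatives of $\psi$ are $O(\varpi)$. After mollifying $\psi$ in (F1) we obtain
\begin{equation}\label{dist}
\mu_t(\psi)\ge c\int|\xi^\perp|^2-C\varpi^3,\qquad\frac d{dt}\mu_t(\psi)\le C\varpi\big(\sqrt{\mathsf e}+\|v\|_{L^2(\mu_t)}\big).
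\end{equation}

\step{4}{Gronwall's inequality}
Let $\E=\Lc(V_t)-\Lc(\bar V_t)+\lambda\mu_t(\psi)$. Then $\E(0)=0$, and the singular part of $\E'$ is nonpositive. For large $\lambda$ and small tame $t$, \eqref{trace}--\eqref{dist} give
\[
\E\ge c\,\mathsf e\qquad\text{and}\qquad\E'\le C_\lambda\mathsf e .
\]
At a.e.\ time we also have $\E'\le-c\int|h|^2\,d\mu_t+C_\lambda$. Choose $\Lambda$ such that $\E'\le-1$ whenever $\int|h|^2\,d\mu_t>\Lambda$. All other small times are tame. So $\E'\le C_\lambda\E_+$, and therefore $\E$ is nonpositive and non-increasing.

At a tame time $s$ we have $\E(s)\ge0$. Hence $\E=0$ on $[0,s]$. Almost every time in this interval is then tame, with $\mathsf e=0$.
\end{proof}

\begin{coro}[Regularity of junctions]\label{junction}
If the initial datum of a flow is congruent to $\pm\Y$ in a ball centered at the junction, then the flow is a smooth network flow in a smaller ball for a short time, up to $t=0$.
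\end{coro}

\begin{proof}
By Corollary~\ref{persist}, the flow meets a smaller sphere in three points that move smoothly and are at rest for $t\le0$. Solve the smooth network flow with these end points, and apply Proposition~\ref{ws}.
\end{proof}

\section{Response of the detector}\label{detector}

Suppose a flow starts from $T_0$. The distance from a point $p$ of an inner edge to the obstacles is at least $c|p|$. By Corollaries~\ref{persist} and~\ref{junction}, there are $t_1>0$ and $C_2$ with the following property. For $t\le t_1$, the part of $\M$ outside $B_{C_2\sqrt t}$ evolves smoothly and is isolated from the rest of the flow.

The \emph{inner part} of the flow is everything except the outer edges. We call an arc \emph{undisturbed} if it lies on the corresponding ray of $\Y$.

\begin{prop}[Every disturbance lifts the detector]\label{lift}
After decreasing $t_1$, the inner part lies in $\{z\ge0\}$ for $t\le t_1$. At each sensor one of the following holds.
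\begin{enumerate}
\item[(a)] The smooth part of its inner edge is undisturbed for $0\le t\le t_1$.
\item[(b)] The sensor and the smooth part of its inner edge lie in $\{z>0\}$ for $0<t\le t_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a sensor and use the notation of \eqref{sign}. Let $\sigma_0$ be the tension of the inner edge. Write the displacement of the sensor as $X+Y$, where $X=X_0\nu+Ze_z$ and $Y$ is orthogonal to $\nu$ and $e_z$.

Let $\|\cdot\|$ be the supremum over times up to $t$, and put $\rho=\|X\|+\|Y\|^2$. All functions describing the smooth part vanish for negative times and have bounded derivatives of all orders. By interpolation, every derivative of such a function $w$ is $O(\|w\|^{1-\delta})$, for any $\delta>0$.

\step{1}{The balance to second order}
Define $\mathsf Nf=-w_s(0,\cdot)$. Here $w$ is the bounded solution of the heat equation on $(0,L)$ with zero initial data, $w(0,\cdot)=f$, and $w(L,\cdot)=0$ if $L<\infty$. The estimate for the Neumann problem gives $\|f\|\le C\|\mathsf Nf\|$. Put $\theta=\mathsf NY$.

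Each outer edge is the graph of a normal field $w$ over its initial line, with $w_t=w_{ss}/(1+|w_s|^2)$. By the maximum principle, the component of $w$ along $n_i$ is $O(\|X\|)$, and the other components are $O(\|Y\|)$. So the coefficient of the equation differs from $1$ by $O(\rho^{1-\delta})$, and the end of the parameter interval moves by $O(\rho)$. Comparing with the heat equation, we find that the unit tangent at the sensor is
\[
\nu_i\big(1-\tfrac12|\theta|^2\big)-n_i\,\mathsf N(X\cdot n_i)-\theta .
\]
The error is $O(\rho^{7/4})$ in the plane of $\nu$ and $e_z$, and $O(\rho^{5/4})$ orthogonal to it. By the balance, the unit tangent $\tilde\nu$ of the inner edge satisfies, with the same errors,
\begin{equation}\label{balance}
\sigma_0\tilde\nu=\sigma_0\nu\big(1-\tfrac12|\theta|^2\big)+A\,\mathsf NX+(\sigma_1+\sigma_2)\theta .
\end{equation}
Since $|\tilde\nu|=1$, it follows that
\begin{equation}\label{axial}
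\nu\cdot A\,\mathsf NX=-c_0|\theta|^2+O(\rho^{3/2}),\qquad c_0=\frac{(\sigma_1+\sigma_2)^2-\sigma_0^2}{2\sigma_0}>0 .
\end{equation}

Let $s$ be arclength along the inner edge, measured from the sensor. Take the $z$-component of \eqref{balance}, and eliminate $\mathsf NX_0$ by \eqref{axial}. This gives
\begin{equation}\label{source}
a_0\,\mathsf NZ-\sigma_0z_s(0+,t)=b_0|\theta|^2+O(\rho^{3/2}),\qquad a_0=\frac{\det A}{A\nu\cdot\nu},\quad b_0=\frac{c_0\,A\nu\cdot e_z}{A\nu\cdot\nu},
\end{equation}
where $A$ is regarded as a $2\times2$ matrix. We have $a_0>0$, and $b_0>0$ by \eqref{sign}.

Set $\Theta(t)=\int_0^t(|Z|+|\theta|^2)$. Interpolation gives $\|Z\|+\|\theta\|^2\le C\Theta^{9/10}$. Inverting $\mathsf N$ gives $\|Y\|\le C\|\theta\|$ and, from \eqref{axial}, $\|X_0\|\le C(\|Z\|+\|\theta\|^2+\rho^{3/2})$. Hence
\begin{equation}\label{rho}
\rho\le C\Theta^{9/10}.
\end{equation}
The error in \eqref{source} is thus $O(\Theta^{4/3})$.

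\step{2}{Sign of the vertical displacement}
On a fixed interval $0<s<s_0$, the height solves $z_t=z_{ss}+\beta z_s$ with bounded $\beta$. Extend $z$ to $-L<s<0$ by reflecting the heat solution with boundary values $Z$. Then \eqref{source} reads
\[
a_0z_s(0-,t)-\sigma_0z_s(0+,t)=b_0|\theta|^2+O(\Theta^{4/3}).
\]
After a piecewise linear change of $s$, this is a uniformly parabolic equation in divergence form. It has bounded coefficients and a point source at $s=0$. By Aronson's estimates \cite{A}, its Green function obeys Gaussian upper bounds and, near $s=0$ and for short times, Gaussian lower bounds.

Split $z=z_1+z_2$. The part $z_1\ge0$ has source $b_0|\theta|^2$ and boundary values $\max(z,0)$ at $s_0$. Write $Z_i=z_i(0,\cdot)$. Let $\zeta(t)$ be the supremum of $\max(-z,0)$ over the inner part, up to time $t$. The Gaussian bounds give, as $t\to0$,
\[
\|Z_2\|\le C\Theta^{4/3}+o(1)\zeta,\qquad Z_1(t)\ge c\int_0^t|\theta|^2 .
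\]
For $s<0$ the function $z_1$ is the heat solution with boundary values $Z_1$. So for $0<r\le t/2$,
\[
Z_1(t)\ge\frac c{\sqrt r}\int_{-\sqrt r}^0z_1(s,t-r)\,ds\ge\frac cr\int_{t-2r}^{t-r}Z_1 .
\]
Summing over $r=2^{-i}t$ gives $\int_0^tZ_1\le CZ_1(t)$. Thus $\Theta\le CZ_1(t)+t\|Z_2\|$. For small $t$ we conclude that
\begin{equation}\label{positive}
Z(t)\ge c\,\Theta(t)-\tfrac12\zeta(t).
\end{equation}

\step{3}{Conclusion}
Away from the sensors, the inner part is a flow that starts in $\{z=0\}$. By (F2) and \eqref{positive} at all three sensors, $\zeta\le\zeta/2$. So $\zeta=0$ and $Z\ge c\Theta$.

If $\Theta(t)>0$ for all $t>0$, the strong maximum principle on the smooth inner edge gives (b). Otherwise $\Theta=0$ on an initial interval. By \eqref{rho} and \eqref{balance}, the sensor is then at rest and $\tilde\nu=\nu$. Prolong the inner edge beyond the sensor by a straight segment. The result is a $C^1$, hence smooth, curve shortening flow. Its slices are analytic, so they are straight. This is (a).
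\end{proof}

\section{Collision of two junctions}\label{collision}

\begin{prop}[No collision goes unnoticed]\label{collide}
Let $\epsilon$ be small, and let $\Omega$ be a large ball centered at the origin. There is no flow in $\Omega$, on an open time interval containing $0$, that equals $\Y+\Ob_t$ for $t<0$ and equals $\Y$ near $\partial\Omega$ at all times.
\end{prop}

\begin{proof}
Suppose there is one. For small $t>0$ it is smooth away from the origin and the right junction of $\Ob_0$. Call $t$ tame if the slice is graphical near both points. A tame slice is the sum of a perturbation of $\Y$ and a perturbation of $\Ob_t$.

By Corollary~\ref{persist}(b), each edge of the first network is undisturbed from $\partial\Omega$ up to its first contact with another graph. In particular, suppose that near the origin all graphs and branch points lie within $d$ of their reference positions. Then the two branches of the first network are undisturbed for $x>Cd$. There they contribute exactly $\tau(201)$ to $F$.

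Put $F_0=\tau(201)+\tau(220)$. At a.e.\ point where four graphs coincide,
\begin{equation}\label{deficit}
F\le\tau(421)=F_0-\epsilon\eta .
\end{equation}

\step{1}{Tame times without overlap}
We claim that there are arbitrarily small tame times with $\mathsf z=0$. Apply Lemma~\ref{cone} to blow-ups at $(0,0)$, with $\Co=\Y+\Y'$ and $R=\epsilon^{-1/10}$. We may assume $\omega\le\epsilon^2$. By parts (c) and (d), most times in $[2,3]$ are tame. At any tame time $t\le3$, part (b) and Lemma~\ref{calib} give
\[
\D(Q_R\times[0,t])+\mathsf X\le\epsilon\eta\mathsf z+C\omega .
\]
The overlap lies between the two branch points, so $\mathsf z\le C(\sqrt{R\mathsf X}+\omega)$. Hence $\D(Q_R\times[0,t])+\mathsf X\le CR\epsilon^2$. We can therefore find a tame time in $[1,2]$ with
\[
\mathsf X+\mathsf l+\int_{Q_R}|h|^2\,d\mu_t\le C\epsilon^{19/10}.
\]
At this time the overlap lies in $\{|x|\le C\epsilon^{9/10}\}$, and the branches of the first network are undisturbed for $x>C\epsilon^{9/10}$.

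Choose $x_1\in[\epsilon^{4/5},2\epsilon^{4/5}]$ outside the lenses, at which the trunk of the second network has $|\hat e|^2\le C\epsilon^{11/10}$. Then $F(x_1)\ge F_0-C\epsilon^{11/10}$. By \eqref{force} and the Cauchy--Schwarz inequality, $F$ varies by at most $C\epsilon^{27/20}$ on $\{|x|\le2\epsilon^{4/5}\}$. If $\mathsf z>0$, this contradicts \eqref{deficit} for small $\epsilon$. This proves the claim and fixes $\epsilon$.

Also, given $\Lambda$, every sufficiently small $t$ with $\int_\Omega|h|^2\,d\mu_t\le\Lambda$ is tame and has $\mathsf z=0$. Tameness follows as in Proposition~\ref{ws}. For fixed small $r$ we have $F(r)\to F_0$ as $t\to0$, and $F$ varies by at most $C\sqrt{r\Lambda}$ on $[-r,r]$. So \eqref{deficit} cannot hold.

\step{2}{A test function for both networks}
Near its left junction, $\Ob_t$ has branches $u=\pm f(x,t)$ with $f_x\ne0$. Extend $b=-f_t/f_x$ smoothly across $x=a(t)$. Then $b(a(t),t)=a'(t)<0$. Let $\phi^0(x,t)=\int_{a(t)}^xb$. Its normal gradient on $\Ob_t$ is the curvature vector. The same construction works at the right junction.

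So there is a smooth $\varphi^0$ with $\nabla^\perp\varphi^0=k$ on $\Ob_t$ that equals $\phi^0$ near the origin and depends only on $(x,t)$ near the straight edge. We let it vanish near $\partial\Omega$. The estimates \eqref{taylor} hold for $\Ob_t$ with $\varphi^0$ and $B=\nabla\varphi^0$.

The junction of $\Y$ is at rest, so we turn the gradient off between the two junctions. For $t>0$ let $J_t=[\frac23a(t),\frac13a(t)]$. Let $\kappa$ be a smooth non-increasing function of $x/|a(t)|$, equal to $1$ to the left of $J_t$ and to $0$ to the right. Set
\[
\phi=\int_{a(t)}^x\kappa b,\qquad\varphi=\varphi^0+\chi\,(\phi-\phi^0),\qquad B=\nabla\varphi .
\]
Here $\chi$ is a cutoff to a small neighborhood of the origin that depends only on $x$ near the axis. The first derivatives of $\varphi$ stay bounded as $t\to0$.

Define $\Lc,\F,\psi,\E$ as in Proposition~\ref{ws}, where $\bar V_t$ is now the sum of the varifolds of $\Y$ and $\Ob_t$. We have $\nabla^\perp\varphi=k$ on $\Ob_t$, and $\nabla^\perp\varphi=0$ on $\Y$ near the origin. The rest of $\Y$ is undisturbed. It contributes equally to $V_t$ and $\bar V_t$, and we omit it from all integrals. With $v=h-\nabla^\perp\varphi$, \eqref{brakke} becomes
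\[
\frac d{dt}\big(\Lc(V_t)-\Lc(\bar V_t)\big)\le-\int\Phi|v|^2\,d\mu_t+\F(V_t)-\F(\bar V_t).
\]

\step{3}{Estimates at tame times without overlap}
At such a time $V_t$ is the sum of the varifolds of the two networks. Let $\mathsf e,\varpi,\mathsf l$ be the sums of the quantities from Proposition~\ref{ws} for the two networks. Then \eqref{trace} and \eqref{dist} remain valid.

Fix $\delta>0$ so small that $\varpi\le\delta t$ has two consequences: the branch points lie on the same sides of $J_t$ as the reference junctions, and $\mathsf l<|J_t|$. We claim that the first estimate in \eqref{taylor} still holds, and that
\begin{equation}\label{key}
\F(V_t)-\F(\bar V_t)\le\tfrac12\int\Phi|v|^2\,d\mu_t+C\mathsf e+C\varpi\,1_{\{\varpi>\delta t\}} .
\end{equation}

The only unbounded term in the integrand of $\F$ is $\Phi\kappa_xb\,e_x^2$. Leave it aside for the moment. On the second network, the remaining integrand is the one for $\varphi^0$ plus a term $\alpha_1(x,t)+\alpha_2(x,t)e_x^2$ that vanishes to the left of $J_t$. On the first network, it is a function of $t$ plus such a term that vanishes to the right of $J_t$. In both cases $\alpha_1$ and $\alpha_2$ are bounded.

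The principal parts are handled by \eqref{taylor}, since $\Y$ is critical for the cost. Along a trunk, the additional terms differ from their reference values by $O(\int|\xi'|^2+\mathsf l)$. They meet the branches only if $\varpi>\delta t$, and then only on a set of length $O(\varpi)$.

The same splitting applies to $\Lc$. There the additional terms are $O(|x|+t)$. Along the trunks they are absorbed, because the support of $\chi$ is small. Near the branch points they contribute $O(\varpi^2)$. This proves the first estimate in \eqref{taylor}.

The unbounded term contributes $\int_{J_t}\Phi\kappa_xb\,(F-F_0)\,dx$ to \eqref{key}. Since $\kappa_xb\ge0$, this is at most $C\sup_{J_t}(F-F_0)_+$. There are two cases.

Let $\varpi\le\delta t$. Outside the lenses, the cross-sections over $J_t$ consist of the two trunks, so $F\le F_0$ there. By \eqref{force},
\[
\sup_{J_t}(F-F_0)_+\le\int_{\{x\in\text{lenses}\}}|h|\,d\mu_t\le C\sqrt{\mathsf l}\,\|v\|_{L^2}+C\mathsf l .
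\]

Let $\varpi>\delta t$. Choose $x_1\in[C\varpi,(C+2)\varpi]$ outside the lenses. The branches of the first network are undisturbed there, so $F(x_1)\le F_0$. Since $J_t\subset\{|x|\le C\varpi\}$, \eqref{force} gives
\[
\sup_{J_t}(F-F_0)_+\le C\sqrt\varpi\,\|v\|_{L^2}+C\varpi .
\]
Young's inequality now yields \eqref{key}.

\step{4}{Conclusion}
As in Proposition~\ref{ws}, choose $\Lambda$ such that $\E'\le0$ whenever $\int|h|^2\,d\mu_t>\Lambda$. By STEP 1, all other small times are tame without overlap. At every small tame time without overlap,
\[
\E\ge c\,\mathsf e,\qquad\varpi\le C\lambda^{-1/4}\sqrt\E,\qquad\E'\le C_\lambda\E+C\varpi\,1_{\{\varpi>\delta t\}},
\]
where $c$ and $C$ do not depend on $\lambda$. Since $\E(0+)\le0$, integration gives $\sqrt{\E_+}\le C\lambda^{-1/4}t$ for $t\le1/C_\lambda$. Hence $\varpi\le C\lambda^{-1/2}t$.

For large $\lambda$ this means $\varpi\le\delta t$, so the last term is absent. Gronwall's inequality then gives $\E\le0$. At one of the times found in STEP 1, it follows that $\mathsf e=0$. So the two networks are exactly $\Y$ and $\Ob_t$. Their trunks share the segment $[a(t),0]$, which contradicts $\mathsf z=0$.
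\end{proof}

\section{Proof of Theorem~\ref{thm}: nonexistence of the flow}\label{final}

\begin{proof}
Suppose a flow starts from $T_0$.

\step{1}{Between two collisions}
Let $k$ be large and $s_k=r_kr_{k+1}$, so that $r_{k+1}^2\ll s_k\ll r_k^2$. By (F2), up to time $3s_k$ the $k$-th obstacle is separated from the rest of the flow and stays in $\{z=0\}$. For any fixed $C$, the larger obstacles stay outside $B_{Cr_k}$ up to time $Cr_k^2$.

Rescale space by $s_k^{-1/2}$ and time by $s_k^{-1}$. The smaller obstacles shrink to the origin, and their total cost tends to zero. So Lemma~\ref{cone} applies with $\Co=\Y$, and the rescaled dissipation tends to zero. By (F3) and Lemma~\ref{edge}, for times in $[\frac12,2]$ the rescaled supports converge to $\Y$, smoothly away from the origin.

\step{2}{Some sensor is lifted}
Suppose that Proposition~\ref{lift}(a) holds at all three sensors. Choose a rescaled time in $[1,2]$ with $\int_{Q_{4C_1}}|h|^2\,d\mu_t=o(1)$. The slice is graphical.

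It has no lenses. Indeed, the vector $\sum\vartheta e$, summed over a cross-section, varies by $o(1)$, as in \eqref{force}. On the trunk its length is $\tau(201)$. The two arcs over a lens have the same end points and total curvature $o(1)$. So there its length would be $\tau(201)+\eta-o(1)$.

The slice thus consists of three arcs. They are analytic by Corollary~\ref{persist}(b), hence undisturbed. So the slice equals $\Y$ near the origin.

By Proposition~\ref{ws}, the $k$-th obstacle has followed its smooth flow up to this time. Apply Proposition~\ref{ws} again to its disjoint union with $\Y$, in a ball of radius $Cr_k$. The flow agrees with this union up to the collision time $r_k^2$. Near the boundary of the ball it equals $\Y$ up to time $2r_k^2$. After rescaling, this contradicts Proposition~\ref{collide}.

So Proposition~\ref{lift}(b) holds at some sensor.

\step{3}{The center is lifted before each collision}
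Return to the rescaling of STEP 1. Choose a vector $q$, $|q|\ge8$, whose scalar product with the directions of the other two rays of $\Y$ is at most $-8$. In $B_1\times[\frac12,1]$ consider
\[
\psi=|p|^2+2t-\tfrac54+q\cdot p .
\]
For large $k$, on the parabolic boundary, $\psi$ is negative on the support near these two rays and in $B_{1/(10|q|)}$. The rest of the support on the parabolic boundary lies on the lifted edge, where $z$ has a positive lower bound. By (F2), $z\ge c_k\psi$ on the support, for some $c_k>0$.

At time $1$ this gives $z>0$ on the support in $B_{1/(2|q|)}$. The strong maximum principle spreads the positivity along all three smooth edges and to later times.

In the original scale, fix $C_3$ such that $\Ob_{-1}\subset B_{\sqrt{C_3}}$, and then a large $C_4$. At time $s_k$, the support in $B_{C_4r_k}$ consists of the $k$-th obstacle, on which $z=0$, and a set on which $z$ has a positive lower bound. Up to time $C_3r_k^2$, only the three lifted edges meet the boundary of this ball. By (F2), a slab $\{0<z<c_k'\}$ stays empty in the ball.

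So the $k$-th obstacle remains a separate flow. By comparison with $|p|^2+2t$, it has vanished by time $C_3r_k^2$. It never touches anything else.

\step{4}{Conclusion}
STEP 3 holds for all large $k$. The finitely many other obstacles stay separate for a short time. Subtract all obstacles from the flow. Those with index larger than $k$ have total cost $O(r_k)$ and lifetime $O(r_k^2)$. So the remainder is a cancellation-free flow starting from $\M$.

By Corollaries~\ref{persist} and~\ref{junction}, it is a smooth network flow for a short time. By convexity of length, the balanced polygonal network $\M$ minimizes the cost among networks of its type with the same end points. Hence nothing is dissipated and the flow is static. If $L=\infty$, we apply this argument in large balls. The boundary terms tend to zero, as in Lemma~\ref{cone}(a).

Thus no sensor moves. This contradicts STEP 2.
\end{proof}

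\end{document}
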